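# Null controllability of the heat equation of Liouville quantum gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the heat equation $\mu\,\partial_ty=\Delta y$ on the two-dimensional torus when the density $\mu$ is a singular measure. For the Liouville measure with parameter $\gamma\in(0,1)\cup(\sqrt2,2)$, a range containing pure gravity, we prove a spectral inequality with sublinear exponent. We deduce that, almost surely, the equation is null-controllable from every open set in every positive time. The same holds for deterministic measures of finite $p$-energy with $p>1$, and an example shows that the threshold $1$ cannot be lowered. For the remaining values of $\gamma$ we obtain a weaker inequality, which does not give null controllability.

## 1. Introduction and main results

### 1.1. Heat equations with a singular density

Let $\mathbb T=\mathbb C/(\mathbb Z+i\mathbb Z)$, with distance $|x-y|$ and discs $D(x,t)$. We call a measure $\mu$ on $\mathbb T$ *regular* if there are $0<a_0\le1\le b_0$ and $C>0$ such that
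$$C^{-1}t^{b_0}\le\mu(D(x,t))\le Ct^{a_0},\qquad x\in\mathbb T,\ 0<t\le1.\tag{1.1}$$
The form $\int|\nabla v|^2dx$ on $H^1(\mathbb T)$ then defines a self-adjoint operator $L\ge0$ on $L^2(\mu)$ with compact resolvent, characterized by $-\Delta v=(Lv)\mu$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, and $E_\lambda$ for the span of the eigenfunctions with eigenvalue at most $\lambda$.

Given a nonempty open set $\omega$, we consider the control problem
$$y'(t)+Ly(t)=\mathbf 1_\omega f(t),\qquad y(0)=y_0\in L^2(\mu).\tag{1.2}$$
It is null-controllable in time $T$ if every $y_0$ can be steered to $y(T)=0$. A sufficient condition is the spectral inequality
$$\|u\|\le e^{C\lambda^\theta}\|\mathbf 1_\omega u\|,\qquad \lambda\ge1,\ u\in E_\lambda,\tag{1.3}$$
with some $\theta<1$. For Lebesgue measure it holds with $\theta=1/2$. We ask whether it survives when $\mu$ has no density at all.

#### 1.1.1. The Liouville measure

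Let $X$ be the mean-zero Gaussian free field on $\mathbb T$. For $\gamma\in(0,2)$, the Liouville measure is
$$\mu=\lim_{\epsilon\to0}e^{\gamma X_\epsilon-\frac{\gamma^2}2\mathbb EX_\epsilon^2}\,dx.$$
It is almost surely regular and singular, of dimension $2-\gamma^2/2$. Up to a constant factor, $-L$ generates Liouville Brownian motion [2, 10, 15]. Our main result is the following.

**Theorem 1.1.** *Let $\gamma\in(0,1)\cup(\sqrt2,2)$. There is $\theta=\theta(\gamma)<1$ such that, almost surely, (1.3) holds for every nonempty open set $\omega$, with $C=C(\mu,\omega)$.*

**Corollary 1.2.** *For these $\gamma$, almost surely, for every nonempty open $\omega$, every $T\in(0,1)$ and every $y_0$, there is a control such that $y(T)=0$ and*
$$\|f\|_{L^2(0,T;L^2(\mu))}\le C\exp\big(CT^{-\theta/(1-\theta)}\big)\|y_0\|.$$
*Moreover, every normalized eigenfunction with eigenvalue $\lambda\ge1$ has mass at least $e^{-C\lambda^\theta}$ in $\omega$.*

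#### 1.1.2. Deterministic measures

**Theorem 1.3.** *Let $\mu$ be regular, with $\iint|x-y|^{-p}d\mu(x)d\mu(y)<\infty$ for some $p>1$. Then (1.3) holds for every nonempty open $\omega$, with $\theta=\theta(p)<1$. Hence (1.2) is null-controllable in every positive time.*

**Theorem 1.4.** *For every regular measure, in particular for the Liouville measure with any $\gamma\in(0,2)$, (1.3) holds with $\lambda^\theta$ replaced by $\lambda\log^C(2+\lambda)$.*

**Remark 1.5.**

1. Theorem 1.1 covers pure gravity, $\gamma=\sqrt{8/3}$. For $\gamma>\sqrt2$ the measure has dimension less than one, below the threshold of Theorem 1.3, and our proof uses its randomness.
2. We do not prove null controllability for $1\le\gamma\le\sqrt2$. That range remains open.
3. We have not tried to optimize $\theta$.

### 1.2. Literature overview

Inequality (1.3) goes back to Lebeau, Robbiano and Zuazua [13, 14]. Burq and Moyano [5] treat Lipschitz metrics and densities, and Le Balc'h and Thabouti [12] treat unbounded potentials. In one space dimension, null controllability is known for measurable, singular or degenerate coefficients [1, 16]. For the Anderson operator, Moench [18] proves unique continuation in dimension two and null controllability in dimension one. The usual proof of (1.3) passes through the operator $\mu\partial_s^2+\Delta$, which is not uniformly elliptic when $\mu$ is singular.

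Berestycki and Wong [4] proved a Weyl law for Liouville quantum gravity in planar domains and asked how the mass of the eigenfunctions is distributed. The closest result to ours is due to Cai [7]: a single eigenfunction cannot vanish on an open set. To our knowledge, no quantitative form of this statement, no spectral inequality and no null controllability result was known for any $\gamma>0$.

Our proof has two parts. First, we maximize the heat flow over complex times, in the spirit of Wiman–Valiron theory. This reduces (1.3) to a weighted estimate for approximate eigenfunctions, in which the weight may depend slightly on the spectral parameter. Second, we prove that estimate by a maximum principle.

For Theorem 1.3 the weight has a large gradient on most of the mass, and we use Faddeev's fundamental solution. For $\gamma>\sqrt2$ most of the mass lies in deep wells of the weight, and at any given energy few wells are resonant. The control of resonances adapts ideas of Wegner [20] and Fröhlich and Spencer [8]. It uses Cameron–Martin shifts of the field, which were applied to Liouville eigenvalues in [6]. We also use the Rubio de Francia iteration, Cartan's choice of good circles and Davies' exponential weights.

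### 1.3. An example of dimension one

Let $\mu$ be Lebesgue measure plus length measure on $\{x_2=0\}$. It is regular, with finite $p$-energy for every $p<1$. For $0\le x_2\le1$, the function $e^{2\pi inx_1}\cosh\big(m(x_2-\frac12)\big)$ is an eigenfunction with eigenvalue $\lambda$ when
$$m^2+\lambda=4\pi^2n^2,\qquad \lambda=2m\tanh(m/2).$$
As $n\to\infty$, its relative norm on $\omega=\{|x_2-\frac12|<\frac14\}$ is $O(e^{-\lambda/8})$. Thus (1.3) fails for every $\theta<1$, and (1.2) is not null-controllable when $T<1/8$.

## 2. A criterion for the spectral inequality

From now on $\lambda$ is a large power of $2$ and $k=\log^2\lambda$. We write $Y\lessapprox Z$ for $Y\le C(\log\lambda)^CZ$. Constants never depend on $\lambda$, nor on the parameters $z$ and $N$ introduced below. Let $G$ be the mean-zero solution of $\Delta G=\delta_0-1$, and put $U^\nu=G*\nu$. The total mass of a measure $\nu$ is $\|\nu\|$.

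### 2.1. Preliminary estimates

Splitting the integral at $|x-\xi|=\lambda^{-C}$ and using (1.1), we get, for $0\le\sigma\le\mu$ and $j=1,2$,
$$\int\log^j\frac2{|x-\xi|}\,d\sigma(\xi)\le C\|\sigma\|\log^j\lambda+\lambda^{-10}.\tag{2.1}$$
The map $x\mapsto G(x-\cdot)\in L^2(\mu)$ is $a_0/2$-Hölder, and $v+U^{(Lv)\mu}$ is constant. Hence
$$\|v\|_{C^{a_0/2}}\le C(\|v\|+\|Lv\|).\tag{2.2}$$

Let $Q$ be a square of small side $t$, and let $w_Q$ be the Lebesgue mean of $w$ on $Q$. The bound $|w(x)-w_Q|\le C\int_Q|\nabla w(\xi)||x-\xi|^{-1}d\xi$ and Schur's test give
$$\int_Q|w-w_Q|^2d\mu\le C\mu(Q)\log(1/t)\int_Q|\nabla w|^2dx.$$
So $H^1(\mathbb T)\to L^2(\mu)$ is compact. Combining this with Poincaré's inequality and the lower bound in (1.1), we obtain, for small $t$,
$$\int|w|^2dx\le t\int|\nabla w|^2dx+Ct^{-b_0}\|w\|^2.\tag{2.3}$$
These facts justify the definition of $L$.

### 2.2. Maximizing over complex times

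Given $v\in E_\lambda$, $z\in\mathbb C$ and $\kappa>0$, we set
$$v_j=\kappa^{-j}(L-z)^jv.$$

**Definition 2.1.** Let $\omega$ be a disc. Property $\mathcal H(P)$ holds at $\lambda$ if there are a continuous real function $\phi$, a number $\kappa\le\lambda$ and an integer $K\ge1$ such that
$$\|\phi\|_\infty\le P,\qquad K\lambda^2/\kappa^2\le P,$$
and such that, for all $|z|\le\lambda$, $N\ge1$ and $v\in E_\lambda$,
$$\|e^\phi v\|_\infty\le e^K\|e^\phi v_N\|_\infty+e^{2P}\sum_{j<N}\|v_j\|_{L^\infty(\omega)}.\tag{2.4}$$

**Proposition 2.2.** *Let $\omega''$ be a neighbourhood of $\overline\omega$. If $\mathcal H(P)$ holds at $\lambda$ with $\lambda^{1/2}\le P\le\lambda^{3/2}$, then*
$$\|u\|\le e^{CP\log^3\lambda}\|\mathbf 1_{\omega''}u\|,\qquad u\in E_{\lambda/8}.$$

*Proof.* Assume $\|u\|=1$, and let $u(t)=e^{-tL}u$ for $t\in\mathbb C$. By (2.2), $\|u(t)\|_{C^{a_0/2}}\le C\lambda e^{\lambda|t|/8}$.

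**Step 1.** Put $\Gamma=\lambda^2/(100P)$, and let $t_0$ maximize $\|e^\phi u(t)\|_\infty e^{-\Gamma|t|^2}$. Comparison with $t=0$ gives $\Gamma|t_0|^2\le\lambda|t_0|/8+3P$, so $\Gamma|t_0|\le0.3\lambda$.

Set $v=u(t_0)$, $z=-2\Gamma\overline{t_0}$ and $g(s)=e^{zs}u(t_0+s)$. Then $|z|\le\lambda$ and $g^{(j)}(0)=(z-L)^jv$. By maximality,
$$\|e^\phi g(s)\|_\infty\le e^{\Gamma|s|^2}\|e^\phi v\|_\infty.$$
Take $N=K+1$, so that $2e^3\Gamma N\le\kappa^2$. Cauchy's estimate on $|s|^2=N/(2\Gamma)$ gives
$$\|e^\phi v_N\|_\infty\le(2e\Gamma N/\kappa^2)^{N/2}\|e^\phi v\|_\infty\le e^{-N}\|e^\phi v\|_\infty.$$
The first term on the right of (2.4) can therefore be absorbed. We bound the other terms by Cauchy's estimate on $|s|=1/\lambda$. Since $\|e^\phi v\|_\infty\ge\|e^\phi u\|_\infty\ge ce^{-P}$, we obtain
$$1\le e^{CP\log\lambda}\sup_{|t|\le S}\|u(t)\|_{L^\infty(\omega)},\qquad S=31P/\lambda.\tag{2.5}$$

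**Step 2.** Let $t_*=\lambda^{-6-4b_0}$ and $n=\lceil P\log^2\lambda\rceil$. For $|t|\le S$, the Taylor polynomial of $u(t)$ of degree $n-1$ has uniform error at most $C\lambda(e\lambda|t|/n)^n$. Chebyshev's inequality for this polynomial yields
$$\sup_{|t|\le S}\|u(t)\|_{L^\infty(\omega)}\le(CS/t_*)^n\sup_{0\le t\le t_*}\|u(t)\|_{L^\infty(\omega)}+C\lambda(C\lambda S/n)^n.$$
The last term is at most $C\lambda e^{-n}$, and it is absorbed in (2.5).

Choose an open set $\omega'$ with $\omega\Subset\omega'\Subset\omega''$. For small $r$ and $0\le t\le t_*$, Hölder continuity and (1.1) give
$$\|u(t)\|_{L^\infty(\omega)}\le Cr^{-b_0/2}\|\mathbf 1_{\omega'}u(t)\|+C\lambda r^{a_0/2}.$$
Taking $r=e^{-C'P\log^3\lambda}$ with $C'$ large, we find
$$1\le e^{CP\log^3\lambda}\sup_{0\le t\le t_*}\|\mathbf 1_{\omega'}u(t)\|.\tag{2.6}$$

**Step 3.** Let $w(t)=e^{-\lambda^2\operatorname{dist}(\cdot,\omega')}u(t)$. Applying (2.3) with parameter $\lambda^{-4}$,
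$$\tfrac12\tfrac d{dt}\|w\|^2\le-\int|\nabla w|^2dx+\lambda^4\int|w|^2dx\le C\lambda^{4+4b_0}\|w\|^2.$$
Hence $\|\mathbf 1_{\omega'}u(t)\|\le2\|\mathbf 1_{\omega''}u\|+2e^{-c\lambda^2}$ for $0\le t\le t_*$. Inserting this in (2.6) ends the proof. ∎

## 3. A maximum principle

### 3.1. Construction of the weights

Fix a disc $\omega$, and let $\omega_0$ be the concentric disc of half its radius. Choose a smooth $\varphi_0$ with $|\nabla\varphi_0|\ge1$ and $\Delta\varphi_0\ge2$ outside $\omega_0$. As in [9], it suffices to exponentiate and rescale a function whose critical points lie in $\omega_0$.

Let $\ell$ be the largest power of $2$ below $\lambda^{-1/3}$. The dyadic squares $R$ of side $\ell$ are called *boxes*, and $x_R$ is the centre of $R$. For $y\in\mathbb T$ and $\lambda^{-C}\le t\le\ell$, we define
$$a_{y,t}(x)=\frac{k^6\ell^2}{(t^2+|x-y|^2)(\ell^2+|x-y|^2)},\qquad b_{y,t}(x)=\frac{c_tt^2}{(t^2+|x-y|^2)^2},$$
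where $c_t\asymp1$ makes $\int b_{y,t}=1$. We call $a_{y,t}$ an *atom*. Its mass is at most $Ck^6\log\lambda$. A *block* of centre $y$ and scale $t$ is an atom or a positive multiple of $b_{y,t}$.

**Lemma 3.1.** *Let $f$ be a block of centre $y$ and scale $t$, divided by its mass. Then $|U^f|\le C\log\lambda$ and*
$$\int\frac{f(\xi)\,d\xi}{r+|x-\xi|}\le\frac C{r+t+|x-y|},\qquad r\ge0.\tag{3.1}$$
*If $d=|x-y|\ge10\ell$, then*
$$|U^f(x)-G(x-y)|+d\,|\nabla U^f(x)-\nabla G(x-y)|\le C\ell/d.\tag{3.2}$$

*Proof.* Up to a constant, $f$ is bounded by a convex combination of uniform probability densities on discs $D(y,s)$ with $s\ge t$. The first two claims hold for each of these densities. For (3.2), split the integral at $|\xi-y|=d/2$, and use $\int|\xi-y|f\le C\ell$ and $f(\xi)\le C\ell^2|\xi-y|^{-4}$. ∎

Let $\lambda^{9/10}\le\tau\le\lambda^{11/10}$. A finite sum $\nu$ of blocks is *admissible* if $\|\nu\|\le\tau$ and every multiple of $b_{y,t}$ with $t<\ell$ is accompanied by the atom $a_{y,t}$. We then set
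$$\phi=\tau\varphi_0+U^\nu,\qquad B=\tau+\nu,\qquad \rho=(k/B)^{1/2}.$$
We have $\|\phi\|_\infty\le\tau k$ and $|\nabla\phi|+B\le\lambda^C$. Outside $\omega_0$ we have $B\le\Delta\phi\le CB$.

A block $f$ of centre $y$ and scale $t$ satisfies $|\nabla f|\le Cf/(t+|x-y|)$. Moreover $B\ge ck^6(t+|x-y|)^{-2}$. This follows from the atom when $t+|x-y|<\ell$, and from $B\ge\tau$ otherwise. Therefore
$$|\nabla B|\le k^{-2}B^{3/2},\qquad\rho(x)\le Ck^{-5/2}\min(\ell,\,t+|x-y|).\tag{3.3}$$

For $0\le\sigma\le\mu$, consider the maximal dyadic squares $Q$ of side $t_Q\le\ell$ with $\sigma(Q)\le1/(\lambda k)$. They partition $\mathbb T$, and $t_Q\ge\lambda^{-C}$ by (1.1). With $x_Q$ the centre of $Q$, define
$$\mathcal A(\sigma)=\sum_{t_Q<\ell}a_{x_Q,t_Q}.$$

**Lemma 3.2.**

*(i) If the atoms of $\mathcal A(\sigma)$ are among the blocks of $\nu$, then $\sigma(D(x,\rho(x)))\le C/(\lambda k)$ for all $x$.*

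*(ii) If $F\ge0$ is nonincreasing and $F(s/4)\le CF(s)$, then*
$$\sum_{t_Q<\ell}\|a_{x_Q,t_Q}\|\,F(t_Q+|x-x_Q|)\le\lambda k^9\int F(|x-\xi|)\,d\sigma(\xi).$$

*Proof.* By (3.3), every $Q$ meeting $D(x,\rho(x))$ has side at least $2\rho(x)$. There are boundedly many such squares, which gives (i).

For (ii), the parent of $Q$ has $\sigma$-mass greater than $1/(\lambda k)$ and lies in $D(x_Q,3t_Q)$. Parents of a given size are disjoint, and there are $O(\log\lambda)$ sizes. The inequality thus holds with the factor $C\lambda k^8$. ∎

### 3.2. Estimate at a maximum point

Let $|z|\le\lambda$, $\kappa\le\lambda$, $v\in E_\lambda$, and put $V=(v_0,\dots,v_{N-1})$. With $J$ the shift on $\mathbb C^N$ and $\mathbf e$ the last basis vector,
$$LV=(z+\kappa J)V+\kappa v_N\mathbf e,\qquad\|J\|\le1.\tag{3.4}$$
For the weight $\phi$ of an admissible $\nu$, we write
$$\mathcal M=\|e^\phi V\|_\infty,\qquad\mathcal E=\|e^\phi v_N\|_\infty.$$

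**Lemma 3.3.** *Suppose that $\mathcal M$ is attained at $x_0\notin\omega$. Let $\rho=\rho(x_0)$ and $D=D(x_0,\rho)$. Then*
$$\mathcal M\le C\lambda\int_Dg(|\xi-x_0|)\,e^\phi|V|\,d\mu+\lambda^C\mathcal E,\qquad g(s)=\log(2/s).\tag{3.5}$$
*Suppose moreover that some vector $\zeta$ with $|\zeta|\ge1$ satisfies $|\nabla\phi-\zeta|+k/\rho\le|\zeta|/\log\lambda$ on $D$. Then (3.5) also holds with $g(s)=\log\big(1+1/(|\zeta|s)\big)$.*

*Proof.* Take $x_0=0$. By (3.3), $\rho^2\operatorname{osc}_D\Delta\phi\le C$. The solution of $\Delta\Psi=\Delta\phi-\Delta\phi(0)$ vanishing on $\partial D$ therefore satisfies $|\Psi|+\rho|\nabla\Psi|\le C$. There is a holomorphic function $H$ on $D$, with $H(0)=0$, such that
$$\phi-\phi(0)=\operatorname{Re}H+\tfrac14\Delta\phi(0)|x|^2+\Psi-\Psi(0).$$
In particular,
$$e^{\operatorname{Re}H}\le Ce^{\phi-\phi(0)}e^{-k|x|^2/(4\rho^2)},\qquad H'=2\partial\phi+O(k/\rho).\tag{3.6}$$

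Let $W=\chi V$, where $\chi$ is a cutoff supported in $D$ and equal to $1$ on $D(0,\rho/2)$. We claim that
$$|V(0)|\le C\int g(|\xi|)\,e^{\operatorname{Re}H(\xi)}\,|\Delta W|(d\xi).\tag{3.7}$$
By mollification, it suffices to prove this for smooth $W$. The Cauchy formula gives
$$W(0)=-\frac1\pi\int\frac{e^{H(y)}\bar\partial W(y)}y\,dy,\qquad e^{\overline{H(y)}}\bar\partial W(y)=\frac1{4\pi}\int\frac{e^{\overline{H(\xi)}}\Delta W(\xi)}{\bar y-\bar\xi}\,d\xi.$$
Since $\int_D|y|^{-1}|y-\xi|^{-1}dy\le C\log(2/|\xi|)$, this proves (3.7) for the first choice of $g$.

Under the additional hypothesis, (3.6) gives $|H(\xi)|\ge|\zeta||\xi|/2$. The function $F(w)=\operatorname{Re}\int_{-\infty}^we^s\,ds/s$ is single-valued and satisfies
$$\Delta F=2\pi\delta_0,\qquad|F(w)|\le Ce^{\operatorname{Re}w}\log(1+1/|w|).$$
Hence $2\pi W(0)=\int(F\circ H)\Delta W$, which proves (3.7) for the second choice of $g$.

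Finally, $\Delta W=-\chi(LV)\mu+2\nabla\chi\cdot\nabla V+V\Delta\chi$. Testing the equation of $V$ against $e^{2\phi}\overline V$ gives $\|e^\phi\nabla V\|_{L^2(dx)}\le\lambda^C(\mathcal M+\mathcal E)$. Multiply (3.7) by $e^{\phi(0)}$. By (3.6), the cutoff terms contribute at most $\lambda^Ce^{-k/16}(\mathcal M+\mathcal E)$, and the part involving $\mathcal M$ is absorbed. The bound $|LV|\le2\lambda|V|+\lambda|v_N|$ ends the proof. ∎

We shall use two consequences.

- By (2.1) and Lemma 3.2(i), a part $\sigma$ of $\mu$ whose atoms are included in $\nu$ contributes only $o(1)\mathcal M$ to the right of (3.5).
- Suppose that $\kappa=\lambda$, that $\nu$ does not depend on $z$, and that $\mathcal M\le\lambda^C\mathcal E$ whenever $x_0\notin\omega$. Then $\mathcal H(\tau k)$ holds, with $K=\lceil k\rceil$.

## 4. Measures of finite energy

**Proposition 4.1.** *Let $\mu$ be regular with finite $p$-energy, $1<p<2$. Put $\eta=(p-1)/10$, $\delta=\eta(1-1/p)/3$ and $\tau=\lambda^{1-\delta}$. Then $\mathcal H(\tau k)$ holds for all large $\lambda$.*

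*Proof.* Let $I(x)=\int|x-\xi|^{-p}d\mu(\xi)$ and $E=\{I>\lambda^\eta\}$, so that $\mu(E)\le C\lambda^{-\eta}$. Enumerate the boxes as $R_j$, with centres $x_j$. By Lemma 3.2(ii),
$$q_j^0:=\|\mathcal A(\mu|_{E\cap R_j})\|\lessapprox\lambda\mu(E\cap R_j),\qquad q_j:=\|\mathcal A(\mu|_{R_j})\|\lessapprox\lambda\mu(R_j).$$

**Step 1: choice of the weight.** Let
$$e_i=\nabla\varphi_0(x_i),\qquad\mathbf k_{ij}=\nabla U^{b_{0,\ell}}(x_i-x_j),\qquad A_{ij}=e_i\cdot\mathbf k_{ij}.$$
We have $\mathbf k_{ij}=-\mathbf k_{ji}$ and $|\mathbf k_{ij}|\le C/(\ell+|x_i-x_j|)$. Since $\nabla\varphi_0$ is Lipschitz, $|A_{ij}+A_{ji}|\le C$.

Let $\mathcal K$ be the compact convex set of vectors $m$ with $0\le m_j\le q_j$, $\sum m_j\le c\tau$, and $m_j=0$ when $x_j\in\omega_0$. Here $c$ is a small constant. Put
$$F_i(m)=\tau|e_i|^2+\sum_jA_{ij}(q_j^0+m_j).$$
A continuous vector field on a compact convex subset of $\mathbb R^n$ admits a solution of the associated variational inequality [11]. So there is $m\in\mathcal K$ with
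$$\sum_i\big(F_i(m)-\tau/2\big)(m_i'-m_i)\ge0\qquad\text{for all }m'\in\mathcal K.\tag{4.1}$$
Take $m'=0$ and write $\Sigma=\sum m_i$. We get
$$\frac\tau2\Sigma-C\Sigma^2\le\sum_{i,j}q_i|A_{ij}|q_j^0\lessapprox\lambda^2\int_E\int\frac{d\mu(\xi)}{|x-\xi|}\,d\mu(x)\le C\lambda^2\mu(E)^{1-1/p}.$$
The last step is Hölder's inequality, since the inner integral is at most $CI(x)^{1/p}$.

Thus $\Sigma\lessapprox\lambda^{1-2\delta}$, and the constraint $\Sigma\le c\tau$ is not attained. By (4.1), $F_i(m)\ge\tau/2$ whenever $x_i\notin\omega_0$ and $m_i<q_i$. We choose the admissible sum
$$\nu=\mathcal A(\mu|_E)+\sum_{m_j=q_j}\mathcal A(\mu|_{R_j})+\sum_{m_j<q_j}m_jb_{x_j,\ell}.$$

**Step 2: the maximum point.** Take $\kappa=\lambda$ and apply Lemma 3.3. The restrictions of $\mu$ to $E$ and to the boxes with $m_j=q_j$ contribute $o(1)\mathcal M$. Let $\sigma$ be the remaining part of $\mu|_D$. If $\sigma=0$, we are done.

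Otherwise, pick $x\in D\setminus E$ in a box $R_i$ with $m_i<q_i$. Let $y\in D$, and let $f$ be a block of $\nu$, divided by its mass, with centre $\xi\in R_j$ and scale $t$. By (3.3), $t+|y-\xi|\asymp t+|x-\xi|$. Lemma 3.1 then gives
$$|\nabla U^f(y)-\mathbf k_{ij}|\le C\ell^{p-1}(t+|x-\xi|)^{-p}.$$
Summing over the blocks with Lemma 3.2(ii), we obtain
$$|\nabla\phi(y)-\zeta|\lessapprox\tau\ell+\lambda\ell^{p-1}I(x),\qquad\zeta=\tau e_i+\sum_j(q_j^0+m_j)\mathbf k_{ij}.$$
Since $e_i\cdot\zeta=F_i(m)$, we have $|\zeta|\ge c\tau$.

The square root of an atom at $x$ is also $\lessapprox\ell^{p-1}(t+|x-\xi|)^{-p}$, and the other terms of $B$ sum to at most $C\lambda^{5/3}$. Therefore
$$k/\rho\lessapprox B(x)^{1/2}\lessapprox\lambda^{5/6}+\lambda\ell^{p-1}I(x).$$
As $I(x)\le\lambda^\eta$, all these errors are at most $\tau\lambda^{-c}$. The second form of Lemma 3.3 thus applies.

By the definition of $E$, we have $\sigma(D(x_0,s))\le\lambda^\eta(2s)^p$ for all $s$. Hence
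$$\lambda\int_D\frac{d\sigma(\xi)}{|\zeta||\xi-x_0|}\le C\lambda^{\delta+\eta}\ell^{p-1}=o(1).$$
This proves $\mathcal M\le\lambda^C\mathcal E$. ∎

## 5. The Liouville measure for $\gamma>\sqrt2$

### 5.1. Good points

The exponent $a_0$ can be chosen deterministic (see Appendix A). We set
$$\alpha=2-\frac{\gamma^2}2\in(0,1),\qquad\beta=\frac{1+\alpha}2,\qquad\eta=\min\Big\{\frac{a_0\alpha}{2000},\frac{1-\alpha}8\Big\},$$
$$\kappa=\lambda^{1-40\eta/\alpha},\qquad s_j=\lambda^{-(1-j\eta)/\alpha}\quad(j=1,2,4).$$
Note that $s_1<s_2<s_4\le1/\lambda$. Let $\mathcal G$ be the dyadic grid whose mesh lies in $(s_1/2,s_1]$.

For a disc $D$, let $L_D$ be the inverse of the Dirichlet Green operator on $L^2(D,\mu)$. Its eigenvalues are $\lambda_1(D)\le\lambda_2(D)\le\cdots$. Let $y\in\mathcal G$, and let $r\in[s_1,s_2]$ be a power of $2$. We call the pair $(y,r)$ *$z$-resonant* if
$$\operatorname{dist}\big(z,\operatorname{spec}L_{D(y,t)}\big)<2\kappa$$
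for more than half of the radii $t\in[r,2r]$, in the sense of Lebesgue measure.

Let $A$ be a large power of $2$. A point $x$ is *good* if the following conditions hold.

- **(G1)** Its distance to the boundaries of the boxes is at least $\ell^2$.
- **(G2)** $\lambda^{-\eta/10}t^\alpha\le\mu(D(x,t))\le\lambda^{\eta/10}t^\alpha$ for $s_1\le t\le1$.
- **(G3)** There is a power of two $r=r(x)\in[As_1,s_2]$ such that $\mu(D(x,t))\le2(t/r)^\beta\mu(D(x,r/A))$ for all $t\ge r$.
- **(G4)** If $|z|\le\lambda$ and $(y,r)$, $(y',r')$ are $z$-resonant with $y,y'\in D(x,s_4)$, then $|y-y'|\le10s_2$.

**Proposition 5.1.** *For every $A$ there is $c_0=c_0(\gamma,A)>0$ with the following property. Almost surely, for all large $\lambda$, the set $E_*$ of points that are not good satisfies $\mu(E_*)\le\lambda^{-c_0}$.*

The proof is given in Appendix A.

### 5.2. The weighted estimate

**Proposition 5.2.** *There is $\delta=\delta(\gamma)>0$ such that, almost surely, for every disc $\omega$, property $\mathcal H(\lambda^{1-\delta/2}k)$ holds for all large $\lambda$.*

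*Proof.* The constant $A$ is fixed in Step 3 and depends only on $\gamma$. Let $\delta=\min(\eta/4,c_0/2)$ and $\tau=\lambda^{1-\delta/2}$.

**Step 1: wells.** By Vitali's lemma, there are finitely many good points $x_i$, with $r_i=r(x_i)$, such that the discs $D_i=D(x_i,r_i/A)$ are disjoint and the discs $5D_i$ cover all good points. By (G2), $m_i:=\mu(D_i)\ge\lambda^{-1+0.9\eta}$. Choose $y_i\in\mathcal G$ with $|y_i-x_i|\le s_1$.

Fix $|z|\le\lambda$, and call the index $i$ resonant if $(y_i,r_i)$ is $z$-resonant. Let $E_z$ be the complement of the union of the $5D_i$ over nonresonant $i$. We claim that, for every box $R$,
$$\mu(E_z\cap R)\le\mu(E_*\cap R)+\lambda^{-\eta}\mu(R).\tag{5.1}$$
Indeed, take a maximal $s_4/2$-separated set of resonant centres $x_i$ in $R$. By (G4), the corresponding discs $D(x_i,20s_2)$ cover all resonant $5D_j$ in $R$. By (G2),
$$\mu(D(x_i,20s_2))\le\lambda^{-\eta}\mu(D(x_i,s_4/4)).$$
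The discs on the right are disjoint, and they lie in $R$ by (G1). This proves (5.1).

**Step 2: the weights.** On each box $R$, consider the maximal operator
$$\mathsf Mg(x)=\sup_{D\ni x}\frac1{\mu(5D)}\int_{D\cap R}|g|\,d\mu,$$
where $D$ ranges over discs. By Vitali's lemma and interpolation, its norm on $L^2(R,\mu)$ is at most $3$. Its norm on $L^\infty$ is at most $1$. Put
$$h_0=\lambda^{-\delta}+k^9\mathbf 1_{E_z},\qquad h=\sum_{n\ge0}6^{-n}\mathsf M^nh_0.$$
Then $h\ge h_0$, $\mathsf Mh\le6h$, $h\lessapprox1$ and $\|h\|_{L^2(R,\mu)}\le2\|h_0\|_{L^2(R,\mu)}$. Define
$$n_i=\lambda\int_{D_i}h\,d\mu\ge\lambda^{1-\delta}m_i\ge\lambda^{\eta/2},$$
$$\nu_R=\mathcal A(\mu|_{E_z\cap R})+\sum_{x_i\in R}\big(n_ib_{x_i,r_i/A}+a_{x_i,r_i/A}\big).$$
The atom attached to $x_i$ has mass less than $n_i$. So (3.1) and Lemma 3.2(ii) give, with an absolute constant $C$,
$$\|\nu_R\|\le C\lambda\int_Rh\,d\mu,\qquad\int\frac{d\nu_R(\xi)}{r+|x-\xi|}\le C\lambda\int_R\frac{h(\xi)\,d\mu(\xi)}{r+|x-\xi|}.\tag{5.2}$$

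Let $q_R=\sup_{|z|\le\lambda}\|\nu_R\|$. Then $q_R\lessapprox\lambda\mu(R)$. By (5.1) and the Cauchy–Schwarz inequality,
$$\sum_Rq_R\lessapprox\lambda\sum_R\mu(R)^{1/2}\big(\lambda^{-2\delta}\mu(R)+\mu(E_*\cap R)\big)^{1/2}\lessapprox\lambda^{1-\delta}.$$
Thus
$$\nu_z=\sum_R\big(\nu_R+(q_R-\|\nu_R\|)\,b_{x_R,\ell}\big)$$
is admissible. Let $\phi_z$ be its weight. Let $\phi$ be the weight of $\sum_Rq_Rb_{x_R,\ell}$, which does not depend on $z$.

In these two sums, the terms attached to each box have the same total mass. Lemma 3.1 and (1.1) therefore give
$$|\phi_z(x)-\phi(x)|\lessapprox\lambda\sum_R\mu(R)\frac\ell{\ell+|x-x_R|}\le C\lambda\ell^{a_0/2}.$$
Hence
$$\|\phi_z-\phi\|_\infty\le K_0:=\lceil\lambda^{1-a_0/7}\rceil.\tag{5.3}$$

**Step 3: depth of the wells.** Let $i$ be nonresonant, with $x_i\in R$, and write $r=r_i$. By (5.2), (G3) and $\mathsf Mh\le6h$,
$$\int\frac{r\,d\nu_R(\xi)}{r+|\xi-x_i|}\le C\lambda\sum_{j\ge0}2^{-j}\mu\big(D(x_i,5\cdot2^jr)\big)\inf_{D_i}\mathsf Mh\le C_\beta n_i.$$
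Here $C_\beta$ depends only on $\beta$, and not on $A$. By (G1) and (G3), the other terms of $\nu_z$ contribute
$$\lessapprox\lambda\int\frac{r\,d\mu(\xi)}{\ell^2+|\xi-x_i|}\le C\lambda(r/\ell^2)^{1-\beta}m_i.$$
Since $\delta<(1-\beta)/3$, this contribution is $o(n_i)$. On the other hand, $\nu_z(D_i)\ge cn_i$.

Let $x\in5D_i$ and $|x'-y_i|=t\in[r,2r]$. The quantity $2\pi\big(G(x'-\xi)-G(x-\xi)\big)$ is bounded below by
$$\begin{cases}\log A-C,&\xi\in D_i,\\[2pt]-C-\log^+\dfrac r{\big|t-|\xi-y_i|\big|},&\xi\in D(y_i,4r)\setminus D_i,\\[6pt]-Cr/|\xi-y_i|,&\xi\notin D(y_i,4r).\end{cases}$$
The logarithm in the middle line has bounded mean over $t\in[r,2r]$. We integrate against $\nu_z$ and apply Markov's inequality in $t$. For at least two thirds of the radii, we get
$$\min_{\partial D(y_i,t)}\phi_z-\sup_{5D_i}\phi_z\ge(c\log A-C_\beta')n_i-C\tau r.$$
We have $\tau r\le1$. We now fix $A$, depending only on $\beta$, so that the right side is at least $n_i$.

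As $i$ is nonresonant, one of these radii gives a disc $D'=D(y_i,t)$ with $\operatorname{dist}(z,\operatorname{spec}L_{D'})\ge2\kappa$.

**Step 4: estimate in a well.** Let $\mathcal M$ and $\mathcal E$ refer to the weight $\phi_z$. Let $V^h$ be the harmonic function in $D'$ with the same boundary values as $V$. By (3.4),
$$(L_{D'}-z-\kappa J)(V-V^h)=(z+\kappa J)V^h+\kappa v_N\mathbf e.$$
The operator on the left has an inverse of norm at most $1/\kappa$. Hence
$$\|V\|_{L^2(D',\mu)}\le\lambda^C\Big(\sup_{\partial D'}|V|+\sup_{D'}|v_N|\Big).$$
Since $|\nabla\phi|\le C\tau/\ell$, estimate (5.3) gives $\operatorname{osc}_{D'}\phi_z\le3K_0$. Together with Step 3, this yields
$$\|e^{\phi_z}V\|_{L^2(5D_i,\mu)}\le\lambda^C\big(e^{-\lambda^{\eta/2}}\mathcal M+e^{3K_0}\mathcal E\big).\tag{5.4}$$

**Step 5: conclusion.** Suppose that $\mathcal M$ is attained outside $\omega$, and apply (3.5). The measure $\mu|_{E_z}$ contributes $o(1)\mathcal M$. The rest of $\mu$ is carried by at most $\lambda^C$ nonresonant discs $5D_i$. We bound its contribution by the Cauchy–Schwarz inequality, (2.1) and (5.4). The result is $\mathcal M\le e^{4K_0}\mathcal E$.

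If $\mathcal M$ is attained in $\omega$, it equals $\|e^{\phi_z}V\|_{L^\infty(\omega)}$. In both cases, (5.3) gives (2.4) for the weight $\phi$, with $K=6K_0$ and $P=\tau k$. Finally,
$$K\lambda^2/\kappa^2\le C\lambda^{1-a_0/7+a_0/25}\le P.\qquad∎$$

## 6. Proof of the main results

Every nonempty open set contains the closure of a disc, and the spaces $E_\lambda$ increase with $\lambda$. By Proposition 2.2, it therefore suffices to check $\mathcal H(P)$ for large powers of $2$.

**Theorem 1.4.** Take $\nu=\mathcal A(\mu)$ and $\tau=C\lambda k^9$. The two consequences of Lemma 3.3 give $\mathcal H(\tau k)$.

**Theorem 1.3.** We may decrease $p$ so that $p<2$. Then Proposition 4.1 applies.

**Theorem 1.1.** For $\gamma>\sqrt2$, apply Proposition 5.2. For $\gamma<1$, choose $1<p<2-\gamma^2$. By (A.2) below, the expected $p$-energy is at most $C\iint|x-y|^{-p-\gamma^2}dx\,dy<\infty$. So Theorem 1.3 applies almost surely.

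**Null controllability.** We use the Lebeau–Robbiano theorem in Miller's form [17]. For a nonnegative self-adjoint operator and a bounded control operator, (1.3) with $\theta<1$ implies null controllability in every time $T\in(0,1)$, with cost $C\exp(CT^{-\theta/(1-\theta)})$. This gives the control statements of Corollary 1.2 and Theorem 1.3. The bound on eigenfunctions is a special case of (1.3). ∎

## Appendix A. Estimates on the Liouville measure

The field $X$ has covariance $-2\pi G(x-y)$. Its Cameron–Martin space consists of the mean-zero $H^1$ functions, with squared norm $\frac1{2\pi}\int|\nabla f|^2$. We use three standard facts [3, 19].

First, for every real $q<4/\gamma^2$,
$$\mathbb E\,\mu(D(x,t))^q\le C_q\,t^{(2+\gamma^2/2)q-\gamma^2q^2/2}.\tag{A.1}$$
Second, adding a smooth function $f$ to $X$ multiplies $\mu$ by $e^{\gamma f}$. Third, for measurable $F\ge0$,
$$\mathbb E\int F(x,\mu)\,d\mu(x)=\int\mathbb EF(x,\mu^x)\,dx,\qquad\mu^x=e^{-2\pi\gamma^2G(x-\cdot)}\mu.\tag{A.2}$$

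Applying (A.1) with $q$ slightly above $1$ and with $q=-1$, a union bound over dyadic squares gives (1.1) almost surely, with deterministic exponents.

*Proof of Proposition 5.1.* Condition (G1) fails on a set of Lebesgue measure at most $4\ell$. For fixed $x$, we show that (G2), (G3) and a condition (G4′) each fail for $\mu^x$ with probability at most $\lambda^{-c}$. We then check that (G2) and (G4′) imply (G4) for large $\lambda$. The proposition follows from (A.2), Markov's inequality and the Borel–Cantelli lemma.

**Condition (G2).** Let $S_n=D(x,2^{-n})\setminus D(x,2^{-n-1})$ and $n_*=\lfloor\log_2(1/s_1)\rfloor$. Since $\mu^x(S_n)\asymp2^{n\gamma^2}\mu(S_n)$, estimate (A.1) gives
$$\mathbb E\,\mu^x(S_n)^q\le C\,2^{-n(\alpha q-\gamma^2q^2/2)}.$$
Fix $\epsilon>0$, small in terms of $\gamma$, and apply Markov's inequality with $q=\pm\epsilon/\gamma^2$. Outside an event of probability $\lambda^{-c}$, we obtain
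$$|\log_2\mu^x(S_n)+\alpha n|\le\epsilon\max(n,n_*)\qquad\text{for all }n\ge0.\tag{A.3}$$
Summing over $n$ gives (G2).

**Condition (G3).** Put
$$w_n=\log_2\mu^x(S_n)+\beta n,\qquad W_n=\max_{j\le n}w_j,\qquad Z_n=w_n-W_{n-2}.$$
Let $n_1=n_*-\lfloor\eta n_*/2\rfloor$ and $m=n_*-n_1$. For $n_1<n\le n_*$, the radius $r=A2^{1-n}$ lies in $[As_1,s_2]$. If $Z_n\ge T$, then for $t\ge r$,
$$\mu^x(D(x,t))\le\mu^x(D(x,r/A))+C2^{-T}(At/r)^\beta\mu^x(S_n).$$
We fix $T=T(A,\beta)$ so large that this implies (G3).

On the event (A.3), with $\epsilon$ small, we have $W_{n_*}-W_{n_1}\ge(\beta-\alpha)m/2$. Also $W_n-W_{n-1}\le Z_n^+$. So if (G3) fails, then all these $Z_n$ are less than $T$, and one of the two parity classes of $n$ satisfies
$$\sum Z_n^+\ge2\epsilon'm,\qquad\epsilon'=(\beta-\alpha)/8.\tag{A.4}$$

Fix a parity class. Let $f_n$ be rescalings of one smooth bump, equal to $1$ on $D(x,2^{-n})$ and to $0$ outside $D(x,2^{1-n})$, and let $\bar f_n$ be their means. Their gradients have disjoint supports and equal $L^2$ norms. Hence
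$$X=X'+\sum g_n(f_n-\bar f_n),$$
where the sum runs over the class, and the $g_n$ are independent centred Gaussians of one fixed variance, independent of $X'$.

Constant factors in the measure cancel in $Z_n$. Thus $Z_n$ equals $\gamma g_n/\log2$ plus a function of $X'$ and of the $g_j$ with $j<n$.

For a Gaussian $Z$ of fixed variance and arbitrary mean, and for $\vartheta\le1/T$,
$$\mathbb E\big[e^{\vartheta Z^+}\mathbf 1_{Z<T}\big]\le1-\mathbb P(Z\ge T)+2\vartheta T\,\mathbb P(Z>0).$$
If $\mathbb P(Z>0)\le\epsilon'/(2T)$, the right side is at most $e^{\vartheta\epsilon'}$. Otherwise the mean is bounded below, hence so is $\mathbb P(Z\ge T)$, and the right side is at most $1$ for a small fixed $\vartheta$.

By successive conditioning, the probability that (A.4) holds with all $Z_n<T$ is at most $e^{-\vartheta\epsilon'm}\le\lambda^{-c}$.

**Condition (G4).** Consider two pairs $(y,r)$ and $(y',r')$ with $y,y'\in D(x,s_4)$ and $|y-y'|>10s_2$. Let (G4′) be the condition that, for all such pairs, the inequality
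$$\min_{i,j\le\lambda^{10\eta}}\big|\log\lambda_i(D(y,t))-\log\lambda_j(D(y',t'))\big|\le\lambda^{-34\eta/\alpha}\tag{A.5}$$
holds for at most a quarter of the points $(t,t')\in[r,2r]\times[r',2r']$.

Decompose $X$ along a bump equal to $1$ on $D(y,2s_2)$ and to $0$ outside $D(y,4s_2)$. Its Cameron–Martin norm does not depend on the scale. Each difference in (A.5) is then a Gaussian of fixed variance plus an independent term. So (A.5) has probability at most $C\lambda^{20\eta-34\eta/\alpha}$ for given $t,t'$.

There are $\lessapprox(s_4/s_1)^4=\lambda^{12\eta/\alpha}$ choices of the two pairs. By Fubini's theorem and Markov's inequality, (G4′) fails with probability $\lessapprox\lambda^{-2\eta}$.

Finally, assume (G2) and (G4′). Each disc $D$ under consideration lies in $D(x,2s_4)$. By (2.1), the Hilbert–Schmidt norm of its Green operator satisfies
$$\sum_j\lambda_j(D)^{-2}\lessapprox\mu(D(x,2s_4))^2+\lambda^{-10}.$$
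By (G2), the sum is thus at most $\lambda^{-2+9\eta}$. So $\lambda_1(D)\ge\lambda^{1-5\eta}$, and at most $\lambda^{10\eta}$ eigenvalues lie below $3\lambda$.

Suppose that both pairs are $z$-resonant for some $|z|\le\lambda$. Then, for more than a quarter of the points $(t,t')$, the two discs have eigenvalues below $3\lambda$ that are within $4\kappa$ of each other. This implies (A.5) and contradicts (G4′). Hence (G4) holds. ∎
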